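\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\bfchi}{\boldsymbol{\chi}}
\newcommand{\bfdelta}{\boldsymbol{\delta}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\abs}[1]{|{#1}|}
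\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Equi-isoclinic tight fusion frames from fine difference sets\\ via perfect autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An equi-isoclinic tight fusion frame (EITFF) is a collection of subspaces whose projections sum to a multiple of the identity and whose principal angles all agree.
A difference set is called fine when it avoids a subgroup of the largest order its parameters allow, and its harmonic frame then splits into regular simplices.
Fickus and Schmitt proved that the spans of these simplices form an EITFF exactly when the difference set meets every coset of the subgroup in a translate of a difference set for that subgroup, and that circulant conference matrices then result.
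We give a short, self-contained proof of their whole theorem.
After a scaling and the subtraction of a constant, the characteristic function of a difference set has perfect autocorrelation, and it keeps this property when it is multiplied by a character and summed over cosets.
For the trivial character, this shows that the difference set is evenly distributed among the nonidentity cosets.
For characters that are nontrivial on the subgroup, it gives both the principal angle and the conference matrices.
\end{abstract}
\end{frontmatter}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\set{\bfphi_n}_{n\in\calN}$ be $N$ unit vectors in $\bbC^D$, where $N>D$.
Welch~\cite{Welch74} showed that
\begin{equation*}
\max_{n\neq n'}\abs{\ip{\bfphi_n}{\bfphi_{n'}}}\geq\tfrac1S,
\qquad
S:=\bigl[\tfrac{D(N-1)}{N-D}\bigr]^{\frac12}.
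\end{equation*}
The sequences that attain this bound are the \textit{equiangular tight frames} (ETFs)~\cite{StrohmerH03}, and those with $N=D+1$ are the \textit{regular simplices}.
A \textit{harmonic} ETF is obtained by restricting the characters of a finite abelian group $\calG$ to a difference set $\calD$~\cite{Turyn65,StrohmerH03,XiaZG05,DingF07}.
For subspaces in place of lines, an analogous role is played by \textit{equi-isoclinic tight fusion frames} (EITFFs)~\cite{LemmensS73,DhillonHST08}.

Fickus, Jasper, King and Mixon~\cite{FickusJKM18} found that a harmonic ETF is a disjoint union of regular simplices whenever $\calD$ avoids a subgroup $\calH$ of index $S+1$.
Fickus and Schmitt~\cite{FickusS20} named such difference sets \textit{fine}.
Their main result~\cite[Theorem~3.5]{FickusS20} gives sparse orthonormal bases for the spans of the simplices, shows that these spans form an EITFF exactly when every \textit{slice} $\calH\cap(\calD-g)$ is a difference set for $\calH$, and in that case produces complex circulant conference matrices.

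Their proof has several stages.
The nonempty slices are first shown to be of equal size, by means of Parseval's identity, Poisson summation, the equality case of the triangle inequality and the convolution theorem~\cite[Theorem~3.3]{FickusS20}; an appendix offers a count of differences followed by the Cauchy--Schwarz inequality as an alternative.
The only possible principal angle is then found from the Welch bound for subspaces and some identities among the parameters, and is matched against a separate Fourier computation for subsets of $\calH$~\cite[Lemma~3.4]{FickusS20}.
One more Fourier transform, over $\calG/\calH$, yields the conference matrices.
The link between slices and angles also belongs to a wider theory, which includes fusion frames from divisible difference sets~\cite{King16}, from difference families~\cite[Section~4]{FickusMW21} and from orbits of abelian groups~\cite{FickusIJM23}.
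To bring that theory to bear on a fine difference set, one must still show that its nonempty slices are of equal size.

In this paper, the size of the slices, the angle and the conference matrices all come from the fact that the vector
\begin{equation}
\label{eq.u}
\bfu:=\tfrac SD\bfchi_\calD-\tfrac{S+1}{G}\bfone\in\bbC^\calG,
\qquad G:=\#(\calG),
\end{equation}
has orthonormal translates.
This property passes to $\calG/\calH$ when $\bfu$ is multiplied by a character and summed over cosets.
The sums of $\bfu$ itself thus form a unit vector.
Fineness says that one entry of this vector is $-1$, so all the others vanish, which is to say that the nonempty slices have equal size.

Both ingredients of this argument are known.
Two-valued sequences with orthogonal translates were obtained from difference sets by Golomb~\cite{Golomb92}, among others, and summing over cosets is the standard operation of \textit{compression}~\cite{DjokovicK15}.
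The isometries $\bfE_\gamma$ below, their entrywise products, and the vectors $\bfx_\gamma$ are from~\cite{FickusS20}, where the translates of $\bfx_\gamma$ are shown to be orthonormal for $\gamma$ nontrivial on $\calH$.
What we add is the use of the offset in~\eqref{eq.u}, which brings the trivial character under the same identity.
With it, the theorem needs neither of the two auxiliary results of~\cite{FickusS20}, no form of the Welch bound, and no Fourier transform on $\calG$ or $\calG/\calH$.

Section~2 fixes notation and recalls the classical character test for difference sets, with its proof.
Section~3 contains the key fact (Lemma~\ref{lem.key}) and the proof of the theorem (Theorem~\ref{thm.main}).
We assume nothing beyond linear algebra and the basic properties of characters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

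Our notation follows~\cite{FickusS20}.
The finite sets $\calD$, $\calG$ and $\calH$ have $D$, $G$ and $H$ elements, and vectors and matrices may be indexed by any finite sets.
A star denotes a complex conjugate or an adjoint.
We write $\bfchi_\calD$ for the characteristic function of $\calD$, $\bfdelta_0$ for that of $\set{0}$, and $\bfone$ for an all-ones vector.

\subsection{Equi-isoclinic tight fusion frames}

Subspaces $\set{\calU_n}_{n\in\calN}$ of equal dimension, with orthogonal projections $\set{\bfP_n}_{n\in\calN}$, are \textit{tight} if $\sum_n\bfP_n$ is a positive multiple of $\bfI$.
They are \textit{equi-isoclinic} if some $\sigma\geq0$ satisfies $\bfP_n\bfP_{n'}\bfP_n=\sigma^2\bfP_n$ whenever $n\neq n'$.
They form an EITFF if both conditions hold.
If $\bfE_n$ is an isometry ($\bfE_n^*\bfE_n^{}=\bfI$) with column space $\calU_n$, then $\bfP_n=\bfE_n^{}\bfE_n^*$, and the second condition reads
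\begin{equation}
\label{eq.isoclinic}
(\bfE_n^*\bfE_{n'}^{})(\bfE_n^*\bfE_{n'}^{})^*=\sigma^2\bfI,
\quad\forall\ n\neq n'.
\end{equation}

\subsection{Difference sets and perfect vectors}

The characters of a finite abelian group $\calG$ form a group $\hat{\calG}$ and an orthogonal basis for $\bbC^\calG$.
Those that are trivial on a subgroup $\calH$ form a subgroup $\calH^\perp$, which is the character group of $\calG/\calH$.
Restriction to $\calH$ identifies $\hat{\calG}/\calH^\perp$ with the character group of $\calH$.
We abbreviate $g+\calH$ to $\ol{g}$ and $\gamma\calH^\perp$ to $\ol{\gamma}$.

The \textit{autocorrelation} of $\bfv\in\bbC^\calG$ is
\begin{equation*}
(\bfv*\tilde{\bfv})(g):=\sum_{g_1-g_2=g}\bfv(g_1)[\bfv(g_2)]^*.
\end{equation*}
Its value at $0$ is $\norm{\bfv}^2$, and its entries sum to $\abs{\sum_g\bfv(g)}^2$.
Adding a constant vector to $\bfv$ changes it by a constant vector.
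We call $\bfv$ \textit{perfect} if $\bfv*\tilde{\bfv}=\bfdelta_0$.
This says that the translates of $\bfv$ are orthonormal, that is, that the circulant matrix with entries $\bfv(g-g')$ is unitary.

A subset $\calD$ of $\calG$, possibly empty, is a \textit{difference set} if all nonzero elements of $\calG$ have the same number $\Lambda$ of representations $d-d'$ with $d,d'\in\calD$.
Equivalently,
\begin{equation}
\label{eq.difference set}
\bfchi_\calD*\tilde{\bfchi}_\calD=(D-\Lambda)\bfdelta_0+\Lambda\bfone.
\end{equation}
When $G>1$, the integer $D-\Lambda$ is the \textit{order} of $\calD$.
Since $\Lambda(G-1)=D(D-1)$, the order equals $\frac{D(G-D)}{G-1}$, and so depends only on $D$ and $G$.
When $0<D<G$, it can be written as
\begin{equation}
\label{eq.order}
D-\Lambda=\tfrac{D^2}{S^2},
\qquad
S:=\bigl[\tfrac{D(G-1)}{G-D}\bigr]^{\frac12}.
\end{equation}
The following test is classical~\cite{Turyn65}.

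\begin{lemma}
\label{lem.test}
A subset $\calB$ of a nontrivial finite abelian group $\calH$ is a difference set of order $K$ if and only if $\abs{\sum_{b\in\calB}\eta(b)}^2=K$ for every nontrivial character $\eta$ of $\calH$.
\end{lemma}

\begin{proof}
Put $\bfr:=\bfchi_\calB*\tilde{\bfchi}_\calB-K\bfdelta_0$.
Expanding the square gives $\abs{\sum_{b\in\calB}\eta(b)}^2-K=\sum_{h\in\calH}\eta(h)\bfr(h)$.
This vanishes for all $\eta\neq1$ exactly when $\bfr$ is orthogonal to all nontrivial characters, that is, when $\bfr$ is constant.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equi-isoclinic subspaces arising from a perfect vector}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fine difference sets and their coset sums}

\begin{definition}[\cite{FickusS20}]
\label{def.fine}
Let $\calH$ be a subgroup of a finite abelian group $\calG$.
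A difference set $\calD$ for $\calG$ with $0<D<G$ is \textit{$\calH$-fine} if $\calD\cap\calH=\emptyset$ and $G=(S+1)H$, with $S$ as in~\eqref{eq.order}.
Its \textit{slices} are the sets $\calD_g:=\calH\cap(\calD-g)$, $g\in\calG$.
\end{definition}

Thus $\calG/\calH$ has $S$ nonzero elements.
For each $\gamma\in\hat{\calG}$, define $\bfx_\gamma\in\bbC^{\calG/\calH}$ by
\begin{equation}
\label{eq.x}
\bfx_\gamma(\ol{g})
:=\tfrac SD\sum_{d\in\calD\cap\ol{g}}\gamma(d)
=\tfrac SD\gamma(g)\sum_{h\in\calD_g}\gamma(h).
\end{equation}
Since $\calD$ avoids $\calH$, we always have $\bfx_\gamma(\ol{0})=0$.

\begin{lemma}
\label{lem.key}
If $\calD$ is $\calH$-fine, then $\bfx_1-\bfone$ is perfect, and so is $\bfx_\gamma$ for every $\gamma\notin\calH^\perp$.
In particular, for every $g\notin\calH$ we have $\bfx_1(\ol{g})=1$, that is, $\#(\calD_g)=\frac DS$.
\end{lemma}

\begin{proof}
By~\eqref{eq.difference set} and~\eqref{eq.order}, the vector $\bfu$ in~\eqref{eq.u} satisfies $\bfu*\tilde{\bfu}=\bfdelta_0+c\bfone$ for some scalar $c$.
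The entries of $\bfu$ sum to $S-(S+1)=-1$, so those of $\bfu*\tilde{\bfu}$ sum to $1$.
Hence $c=0$, and $\bfu$ is perfect.

For $\bfv\in\bbC^\calG$, let $(\bfPi_\gamma\bfv)(\ol{g}):=\sum_{g'\in\ol{g}}\gamma(g')\bfv(g')$.
The autocorrelation of $\bfPi_\gamma\bfv$ at $\ol{g}$ is
\begin{equation}
\label{eq.compression}
\sum_{g_1-g_2\in\ol{g}}\gamma(g_1-g_2)\bfv(g_1)[\bfv(g_2)]^*
=[\bfPi_\gamma(\bfv*\tilde{\bfv})](\ol{g}).
\end{equation}
As $\bfPi_\gamma\bfdelta_0=\bfdelta_{\ol{0}}$, it follows that $\bfPi_\gamma\bfu=\bfx_\gamma-\frac1H\bfPi_\gamma\bfone$ is perfect for every $\gamma$.
This vector is $\bfx_1-\bfone$ when $\gamma=1$.
It is $\bfx_\gamma$ when $\gamma\notin\calH^\perp$, since such a character sums to zero over every coset of $\calH$.

Finally, $\bfx_1-\bfone$ is a unit vector whose entry at $\ol{0}$ is $-1$, so its other entries are zero.
\end{proof}

The same argument explains the definition of fineness.
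For any subgroup $\calH$ disjoint from $\calD$, the unit vector $\bfPi_1\bfu$ has $-\frac{(S+1)H}{G}$ as an entry.
This gives the bound $H\leq\frac G{S+1}$ of~\cite[Theorem~3.3]{FickusS20}.

\begin{example}
\label{ex.15}
The running example of~\cite{FickusS20} is $\calD=\set{3,6,7,9,11,12,13,14}$ in $\bbZ_{15}$, with $S=4$ and $\calH=\set{0,5,10}$.
Here $\bfu=\frac12\bfchi_\calD-\frac13\bfone$.
Writing its entries in rows of five puts one coset of $\calH$ in each column:
\begin{equation*}
\frac16\left[\begin{array}{rrrrr}
-2&-2&-2& 1&-2\\
-2& 1& 1&-2& 1\\
-2& 1& 1& 1& 1
\end{array}\right].
\end{equation*}
The first column sums to $-1$, which forces the other four to sum to $0$, and so to contain two members of $\calD$ apiece.
\end{example}

\subsection{The subspaces spanned by the simplices}

Let $\calD$ be $\calH$-fine.
Its harmonic ETF consists of the vectors $\bfphi_\gamma\in\bbC^\calD$, $\bfphi_\gamma(d):=\frac1{\sqrt{D}}\gamma(d)$, for $\gamma\in\hat{\calG}$.
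Let $\bfPhi_\gamma$ be the matrix with columns $\set{\bfphi_{\gamma\gamma'}}_{\gamma'\in\calH^\perp}$, and let $\calU_{\ol{\gamma}}$ be its column space, which depends only on $\ol{\gamma}$.
For $d\in\calD$, $\ol{g}\in(\calG/\calH)\backslash\set{\ol{0}}$ and $\gamma'\in\calH^\perp$, put
\begin{equation*}
\bfE_\gamma(d,\ol{g}):=
\left\{\begin{array}{cl}
\sqrt{S/D}\,\gamma(d),&\ d\in\ol{g},\\
0,&\ d\notin\ol{g},
\end{array}\right.
\qquad
\bfPsi(\ol{g},\gamma'):=\tfrac1{\sqrt{S}}\gamma'(g).
\end{equation*}
Up to scale, $\bfPsi$ is the character table of $\calG/\calH$ with one row deleted.
Its rows are therefore linearly independent, and its columns form a regular simplex.
We can now state and prove the theorem of Fickus and Schmitt~\cite[Theorem~3.5]{FickusS20}.

\begin{theorem}
\label{thm.main}
Every $\calH$-fine difference set $\calD$ for $\calG$ has the following properties.
\begin{enumerate}
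\renewcommand{\labelenumi}{(\alph{enumi})}
\item
For all $\gamma,\gamma'\in\hat{\calG}$, the matrix $\bfE_\gamma^*\bfE_{\gamma'}^{}$ is diagonal, with
\begin{equation*}
(\bfE_\gamma^*\bfE_{\gamma'}^{})(\ol{g},\ol{g})
=\tfrac SD\sum_{d\in\calD\cap\ol{g}}(\gamma^{-1}\gamma')(d)
=\bfx_{\gamma^{-1}\gamma'}(\ol{g}).
\end{equation*}
Also, $\bfE_\gamma^*\bfE_\gamma^{}=\bfI$ and $\bfPhi_\gamma=\bfE_\gamma\bfPsi$.

\item
The subspaces $\set{\calU_{\ol{\gamma}}}_{\ol{\gamma}\in\hat{\calG}/\calH^\perp}$ form an EITFF for $\bbC^\calD$ if and only if all slices $\calD_g$ are difference sets for $\calH$.
When they do and $H>1$, $S^3$ divides $D^2$.

\item
Suppose that all slices are difference sets for $\calH$ and that $\gamma\notin\calH^\perp$.
Then
\begin{equation*}
\bfC_\gamma(\ol{g},\ol{g}')
:=\tfrac{S^{3/2}}{D}\sum_{d\in\calD\cap(\ol{g}-\ol{g}')}\gamma(d)
=\sqrt{S}\,\bfx_\gamma(\ol{g}-\ol{g}')
\end{equation*}
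defines a $(\calG/\calH)$-circulant conference matrix: its entries are zero on the diagonal and unimodular off it, and $\bfC_\gamma^*\bfC_\gamma^{}=S\bfI$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), the only nonzero entry in row $d$ of $\bfE_\gamma$ lies in column $\ol{d}$, whatever $\gamma$ is.
Thus $\bfE_\gamma^*\bfE_{\gamma'}^{}$ is diagonal with the stated entries, and
$(\bfE_\gamma\bfPsi)(d,\gamma')=\bfE_\gamma(d,\ol{d})\bfPsi(\ol{d},\gamma')=\bfphi_{\gamma\gamma'}(d)$ for $\gamma'\in\calH^\perp$.
The diagonal entries of $\bfE_\gamma^*\bfE_\gamma^{}$ are $\bfx_1(\ol{g})=1$, by Lemma~\ref{lem.key}.

For (b), since $\bfPsi$ is onto, (a) shows that the isometry $\bfE_\gamma$ has column space $\calU_{\ol{\gamma}}$.
The $(d,d')$ entry of the projection $\bfE_\gamma^{}\bfE_\gamma^*$ is $\frac SD\gamma(d-d')$ if $d-d'\in\calH$, and is zero otherwise.
Summing over $\ol{\gamma}$, that is, over the characters of $\calH$, gives $\frac{SH}{D}\bfI$.
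So the subspaces are always tight.
If $H=1$, both sides of the equivalence hold trivially and (c) is vacuous, so assume $H>1$.

By (a) and~\eqref{eq.isoclinic}, the subspaces are equi-isoclinic if and only if some $\sigma\geq0$ satisfies
\begin{equation}
\label{eq.flat}
\abs{\bfx_\gamma(\ol{g})}=\sigma,
\quad\forall\ \gamma\notin\calH^\perp,\ g\notin\calH.
\end{equation}
By~\eqref{eq.x} and Lemma~\ref{lem.test}, this says that the slices $\calD_g$ with $g\notin\calH$ are difference sets for $\calH$ of one common order $\frac{D^2\sigma^2}{S^2}$.
These slices have the same size by Lemma~\ref{lem.key}, so if they are difference sets, their orders agree automatically.
The remaining slices are empty, and the equivalence follows.
When~\eqref{eq.flat} holds, the unit vector $\bfx_\gamma$ has $S$ entries of modulus $\sigma$ and one zero entry, so $\sigma^2=\frac1S$.
The common order, an integer, is then $\frac{D^2}{S^3}$.

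For (c), the moduli of the entries of $\bfC_\gamma$ are given by $\bfx_\gamma(\ol{0})=0$ and~\eqref{eq.flat} with $\sigma^2=\frac1S$.
The matrix $\frac1{\sqrt{S}}\bfC_\gamma$ is unitary because $\bfx_\gamma$ is perfect.
\end{proof}

The condition $H>1$ in the divisibility claim is tacit in~\cite{FickusS20}, where the proof of Lemma~3.4 divides by $H-1$.
It is needed, since $\calG\backslash\set{0}$ is $\set{0}$-fine with $S=D=G-1$.

\begin{example}
Returning to Example~\ref{ex.15}, let $\gamma(g)=\omega^g$ with $\omega=\exp(\frac{2\pi\mathrm{i}}{15})$.
Since $1+\omega^5+\omega^{10}=0$,
\begin{equation*}
\bfx_\gamma
=\tfrac12(0,\ \omega^6+\omega^{11},\ \omega^7+\omega^{12},\ \omega^3+\omega^{13},\ \omega^9+\omega^{14})
=-\tfrac12(0,\omega,\omega^2,\omega^8,\omega^4).
\end{equation*}
The nonempty slices are two-element subsets of a group of order $3$, and so are difference sets of order $1=\frac{8^2}{4^3}$.
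We obtain an EITFF of three $4$-dimensional subspaces of $\bbC^8$ with $\sigma=\frac12$, and $2\bfx_\gamma$ is the first column of a $5\times5$ circulant conference matrix.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hypothesis that $\calD$ is a difference set enters the proof only once, to show that $\bfu$ is perfect.
The coset sums of $\bfu$ then give the size of the slices, and hence the isometries in (a).
The norms of its modulated coset sums give the angle and the divisibility in (b), and their autocorrelations give the orthogonality in (c).

Identity~\eqref{eq.compression} also covers the second construction of conference matrices in~\cite[Theorem~4.4]{FickusS20}.
There one starts with a set $\calA$ of representatives of the $S$ nonidentity cosets of $\calH$ that satisfies
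$\bfchi_\calA*\tilde{\bfchi}_\calA=S\bfdelta_0+\Lambda(\bfone-\bfchi_\calH)$ for some $\Lambda$.
For $\gamma\notin\calH^\perp$, the map $\bfPi_\gamma$ annihilates $\bfone-\bfchi_\calH$, which is constant on cosets, and so $\bfPi_\gamma\bfchi_\calA$ has autocorrelation $S\bfdelta_{\ol{0}}$.
Being zero at $\ol{0}$ and unimodular elsewhere, this vector is the first column of a circulant conference matrix.

\end{document}
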